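\documentclass[pra,12pt]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{LORENZ CONDITION FOR AVERAGES, REAL LONGITUDINAL AND SCALAR PHOTONS, AND THE AHARONOV--BOHM EFFECT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{The state spaces allowed by the d'Alembert equation and the Lorenz condition for averages are studied without the Gupta--Bleuler subsidiary condition. We require nonnegative probabilities, stability under the field strengths, Poincar\'e invariance, and the possibility of counting photons. The Lorenz condition then follows from the first two requirements. The Gupta--Bleuler space is not maximal among such spaces, and we determine the physical content of all the maximal ones. Each is the tensor product of the transverse photon space and a sector of real longitudinal and scalar photons with positive norm and energy. This sector never has one-photon or three-photon states. Its two-photon part is always the same, with one multiplet for every mass and every even spin. For four or more photons, any integer-spin representation with absolutely continuous mass spectrum can occur. These photons decouple from charges and leave the electric Aharonov--Bohm phase unchanged.}\\

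The electric Aharonov--Bohm (AB) effect [1] continues to raise the question of which components of the electromagnetic potential are physical. With a quantized field, the effect is described by the exchange of virtual scalar photons [2,3]. It has also been proposed as a test for a scalar degree of freedom that the Lorenz condition would remove [4].

Bobrov, Trigger, van Heijst and Schram [5] suggested founding electrodynamics on the d'Alembert equation for the microscopic potential, with the Lorenz condition imposed on averages only. They derived the averaged Maxwell equations from these postulates. They further argued that quantum electrodynamics (QED) is recovered, that longitudinal and scalar photons are real, and that these photons allow the electric AB effect. However, they did not specify a space of states in which these assertions hold.

The usual way to secure the Lorenz condition for averages is that of Gupta and Bleuler (GB) [6], who require the positive-frequency part of $\partial_\mu A^\mu$ to annihilate the state. The rigorous treatments of the free field [7] and of interacting models [8] start from this requirement. Under it, longitudinal and scalar photons contribute only vectors of zero norm. The closest work to ours is that of Hohensee, Phillips and Walsworth [9], who noticed that the GB requirement is stronger than necessary. Their weak Lorenz condition admits further vectors of zero norm. They set aside the states with equal nonzero numbers of the two null polarizations, which can have nonzero norm, as inconsistent with the Maxwell equations.

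What, then, does the Lorenz condition for averages actually permit? It cannot be imposed on each state separately. A single longitudinal photon satisfies it and has positive norm, but we shall see that it leads to negative probabilities. The condition has to hold on a linear space that is stable under the observables.

Such a space can nevertheless contain real longitudinal and scalar photons. Consider the two-photon wave function
\begin{equation}
\psi^{\mu\nu}(p,q)=h(p,q)\,\frac{p^\mu p^\nu+q^\mu q^\nu}{p\cdot q},\qquad p^2=q^2=0, \label{pair}
\end{equation}
where $h$ is symmetric, smooth, and compactly supported away from $p\cdot q=0$. Its norm is positive, since $\bar\psi_{\mu\nu}\psi^{\mu\nu}=2|h|^2$. It violates the GB condition, since $p_\mu\psi^{\mu\nu}=h\,q^\nu$. But this remainder is a pure gauge photon, which is invisible in matrix elements. In the rest frame of the pair, (\ref{pair}) describes two scalar photons minus two longitudinal photons. We prove that these states can be added to every consistent space, and we find which other states can accompany them. To our knowledge, neither the enlargement nor the classification has been given before.

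We now put this in exact form. We use Heaviside units, $\hbar=c=1$, the metric $(+,-,-,-)$, $\omega=|{\bf k}|$, and $d\mu=d^3k/(2\pi)^32\omega$. A photon wave function belongs to $\hh=L^2(d\mu;\mathbb C^4)$. The positive product $(\cdot,\cdot)$ and norm $\|\cdot\|$ of $L^2$ spaces are auxiliary and serve to define limits. Physical norms and averages are computed from the indefinite form
\begin{equation}
\ip fg=-\int \bar f_\mu\, g^\mu\,d\mu .
\end{equation}
Let $\cF_n$ be the $n$-photon space and $\cF=\bigoplus_n\cF_n$ the space of vectors with finitely many photons, with vacuum $\Omega$. The proper orthochronous Poincar\'e group acts by $U(y,\Lambda)f(k)=e^{ik\cdot y}\Lambda f(\Lambda^{-1}k)$. This action preserves the form and is bounded on each $\cF_n$. The creation and annihilation operators obey $[a(f),a^\dagger(g)]=\ip fg$. The free potential satisfies $\Box A^\mu=0$ and is given, for real test functions $j$, by
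\begin{equation}
\int j_\mu A^\mu\,d^4x=-\Phi(\hat\jmath),\qquad \Phi(f)=a(f)+a^\dagger(f),\qquad \hat\jmath(k)=\int j\,e^{ik\cdot x}d^4x .
\end{equation}

From the scalar and longitudinal polarizations $e_0=(1,{\bf 0})$ and $e_L=(0,{\bf k}/\omega)$ we form the null vectors $u=(e_L+e_0)/\sqrt2$ and $v=(e_L-e_0)/\sqrt2$. Writing $f=f_T+f_uu+f_vv$ with $f_T$ transverse, we have $\hh=\hh_T\oplus\hh_u\oplus\hh_v$ and
\begin{equation}
\ip fg=(f_T,g_T)+(f_u,g_v)+(f_v,g_u),\qquad k\cdot f=-\sqrt2\,\omega f_v .
\end{equation}
The field strengths create and annihilate photons with $k\cdot f=0$, and such wave functions as they produce are dense in $\hh_T\oplus\hh_u$. We therefore take the algebra of observables $\cA$ to be generated by $a(f)$ and $a^\dagger(f)$ with $f\in\hh_T\oplus\hh_u$. The field $\partial_\mu A^\mu$ is linear in the observables
\begin{equation}
b^\dagger(h)=a^\dagger(hu),\qquad b(h)=a(hu).
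\end{equation}
Here $b^\dagger$ creates a $u$-photon, while $b$ annihilates a $v$-photon. The GB space consists of the vectors without $v$-photons.

Call a linear subspace $V\subset\cF$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $\ip\psi\psi\ge0$ for all $\psi\in V$;
\item[(ii)] $\cA V\subset V$;
\item[(iii)] $V$ is Poincar\'e invariant;
\item[(iv)] photons can be counted, that is, $V=\bigoplus_nV_n$ with $V_n=V\cap\cF_n$.
\end{enumerate}
The GB space is admissible. By Zorn's lemma every admissible space lies in a maximal one, so it suffices to study these. By (i) and the Schwarz inequality, the vectors of zero norm in $V$ form a subspace $\cN$ orthogonal to $V$. It is preserved by $\cA$ and by the Poincar\'e group. The physical Hilbert space $\cH$ is the completion of $V/\cN$.

Let $\cH_T$ be the usual Hilbert space of transverse photons, with its Poincar\'e representation $U_T$. Let $[m,s]$ denote the irreducible representation of positive energy, mass $m>0$ and spin $s$. For measurable multiplicities $\nu_s(m)\in\{0,1,\dots,\infty\}$, put
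\begin{equation}
\cR(\nu)=\bigoplus_{s=0,1,2,\dots}\int_0^\infty \nu_s(m)\,[m,s]\,dm . \label{R}
\end{equation}

\medskip
\textbf{Theorem.} \emph{(a) Conditions (i) and (ii) imply the Lorenz condition for averages on $V$. Moreover, $\partial_\mu A^\mu=0$ and the Maxwell equations hold as operator equations on $V/\cN$.}

\emph{(b) Every maximal admissible space contains the GB space and all the states (\ref{pair}). Its physical space is $\cH=\cH_T\otimes\cK$. The observables act on the first factor in the usual way, and the Poincar\'e group acts as $U_T\otimes U_\cK$. Decomposed by the number of longitudinal and scalar photons, $\cK=\bigoplus_n\cK_n$ has}
\begin{equation}
\cK_0=\mathbb C,\quad \cK_1=0,\quad \cK_2\simeq\bigoplus_{s\ {\rm even}}\int_0^\infty[m,s]\,dm,\quad \cK_3=0,\quad \cK_n\simeq\cR(\nu^{(n)})\ \ (n\ge4). \label{class}
\end{equation}

\emph{(c) There are no further restrictions. Every sequence $\nu^{(4)},\nu^{(5)},\dots$ is realized by an admissible space to which no vector of $\cF$ can be added without violating (i).}
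\medskip

The proof takes six steps.

\emph{1. Positivity implies the Lorenz condition.} Let $d$ be the number of $u$-photons minus the number of $v$-photons. The form pairs the value $d$ only with $-d$, and both $b$ and $b^\dagger$ raise $d$ by one. Take $\psi\in V$ with at most $n$ photons, and put $X=b(h)+b^\dagger(h)$. For $m>n$ all components of $X^m\psi$ have $d>0$, so $X^m\psi\in\cN$. Whenever $X^m\psi\in\cN$ with $m\ge2$, we have
\begin{equation}
\ip{X^{m-1}\psi}{X^{m-1}\psi}=\ip{X^{m-2}\psi}{X^m\psi}=0 .
\end{equation}
Descending in $m$ gives $X\psi\in\cN$. Using also $ih$ in place of $h$, we obtain
\begin{equation}
b(h)V\subset\cN,\qquad b^\dagger(h)V\subset\cN. \label{null}
\end{equation}
Since $\partial_\mu F^{\mu\nu}=-\partial^\nu\partial_\mu A^\mu$, this proves (a).

The same operator exposes the defect of a single longitudinal photon. Let $\psi=a^\dagger(he_L)\Omega$ with $\|h\|=1$. Then $\ip\psi\psi=1$ and $\langle\partial_\mu A^\mu\rangle=0$, while
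\[
X\psi=2^{-1/2}\left[\,1+a^\dagger(hu)^2+a^\dagger(hu)a^\dagger(hv)\,\right]\Omega .
\]
Thus $\langle X^2\rangle=1$ and $\langle X^4\rangle=0$, and the square $(1-X^2)^2$ of an observable has the average $-1$.

\emph{2. Separation of the transverse photons.} Replacing each $V_n$ by its closure preserves admissibility. Hence maximal spaces have closed $V_n$, and we consider only such spaces from now on.

Write $\cF=\cF_T\otimes\cG$, where $\cF_T$ and $\cG$ are the finite-photon spaces over $\hh_T$ and $\hh_u\oplus\hh_v$. Tensor products are completed at each fixed photon number. Let $t_i$ be an orthonormal basis of $\hh_T$. The operator $N_T=\sum_ia^\dagger(t_i)a(t_i)$ converges strongly on $\cF_n$, so it preserves $V_n$, and so does the projection on its kernel. Expand $\psi\in V_n$ as $\sum_\alpha E_\alpha\otimes w_\alpha$ in the occupation basis $E_\alpha$ of $\cF_T$. Applying transverse annihilators and then this projection gives $\Omega\otimes w_\alpha\in V$. Transverse creation operators reverse the procedure. Therefore
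\begin{equation}
V=\cF_T\otimes W,\qquad W=\{w\in\cG:\ \Omega\otimes w\in V\}=\bigoplus_nW_n . \label{split}
\end{equation}

This splitting depends on the frame, so covariance needs an argument. Put $k'=\Lambda^{-1}k$ and $\omega'=|{\bf k}'|$. The matrix $\Lambda$ maps $u(k')$ to $(\omega/\omega')u(k)$, and maps $u(k')^\perp$ to $u(k)^\perp$. In the ordered decomposition $(u,T,v)$ it is thus triangular, with diagonal blocks $\omega/\omega'$, a rotation, and $\omega'/\omega$. The diagonal blocks define a representation $U_T\otimes U_\cG$ on $\cF$, and
\begin{equation}
U=(U_T\otimes U_\cG)\exp d\Gamma(Y).
\end{equation}
Here $d\Gamma$ denotes second quantization, and $Y$ is a bounded operator with $Y\hh_v\subset\hh_T\oplus\hh_u$, $Y\hh_T\subset\hh_u$, and $Y\hh_u=0$. The exponential is a finite sum on each $\cF_n$. With an orthonormal basis $h_i$ of $L^2(d\mu)$,
\begin{equation}
d\Gamma(Y)=\sum_i a^\dagger(Yt_i)\,a(t_i)+\sum_i a^\dagger\big(Y(h_iv)\big)\,b(h_i).
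\end{equation}
Each term belongs to $\cA$ and contains a factor $b^\dagger$ or $b$. By (\ref{null}) and strong convergence, $d\Gamma(Y)V\subset\cN$. So, given (i), (ii) and (iv), condition (iii) is equivalent to the invariance of $W$ under $U_\cG$. Also, $U$ and $U_T\otimes U_\cG$ coincide on $V/\cN$.

Consequently, admissible spaces correspond one-to-one to nonnegative spaces $W=\bigoplus W_n$, with closed $W_n$, that are invariant under $b$, $b^\dagger$ and $U_\cG$. We have $\cH=\cH_T\otimes\cK$, where $\cK_n$ is the completion of $W_n$ modulo its null vectors. By (\ref{null}), the observables act on $\cH_T$ alone.

\emph{3. Reduction to a unitary representation.} Let $\cG^{j,l}$ be the subspace with $j$ photons of type $u$ and $l$ of type $v$, and let $\cG_n=\bigoplus_{j+l=n}\cG^{j,l}$. A vector of $\cG^{j,l}$ is a function $\psi(p;q)$ of two unordered sets $p=\{p_1,\dots,p_j\}$ and $q=\{q_1,\dots,q_l\}$. The form is
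\begin{equation}
\ip\psi\phi=(\psi,\sigma\phi),\qquad(\sigma\phi)(p;q)=\phi(q;p).
\end{equation}
For $n\ge2$ the total momentum $P$ is timelike almost everywhere, and we define
\begin{equation}
r(p;q)=\prod_{i=1}^{j}\frac{P\cdot p_i}{\omega(p_i)}\ \prod_{i=1}^{l}\frac{\omega(q_i)}{P\cdot q_i}.
\end{equation}
By the diagonal blocks found above, $r\psi$ transforms as a scalar function of the momenta. Denote this scalar representation by $U_s$. It is unitary in the auxiliary norm and commutes with $\sigma$. Since $r(q;p)=1/r(p;q)$, multiplication by $r$ preserves the form.

The function $r$ is unbounded. However, $P\cdot k/\omega$ lies between $P^0-|{\bf P}|$ and $P^0+|{\bf P}|$. Hence $r$ and $1/r$ are bounded when $P$ is confined to a compact subset of the open forward cone.

Let $M\subset\cG_n$ be closed and invariant under $U_\cG$. Translations are unitary in the auxiliary norm, so $M$ is preserved by the spectral projections of $P$. The vectors of $M$ with $P$ confined to some such compact set therefore form a dense invariant subspace $M_c$. Let $\widetilde M$ be the closure of $rM_c$. The bounds on $r$ give $(\widetilde M)_c=rM_c$. Thus $M\mapsto\widetilde M$ is a bijection between the closed invariant subspaces of $U_\cG$ and those of $U_s$. It preserves the sign of the form and orthogonal complements with respect to the form. For nonnegative $M$ it also identifies the completed quotients by null vectors, together with their Poincar\'e representations.

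We use the following facts from the Wigner--Mackey theory [10]. The representation $U_s$ on the functions over an invariant set of configurations has the form (\ref{R}). Its multiplicity $\nu_s(m)$ is that of spin $s$ in the action of $SO(3)$ on the functions of configurations with $P=(m,{\bf 0})$. Every closed invariant subspace again has the form (\ref{R}), and is preserved by the projection on each spin.

\emph{4. The pair states.} For $\cG^{1,1}$, a configuration at rest is a point of the sphere $S^2$, and $\sigma$ is the antipodal map. Hence each spin occurs exactly once at each mass, and $\sigma=(-1)^s$. A closed invariant subspace of $U_s$ contains the odd-spin part of each of its vectors, and this part has negative norm unless it vanishes. Therefore every closed nonnegative $U_\cG$-invariant subspace of $\cG^{1,1}$ lies in
\begin{equation}
\cP=\{\psi\in\cG^{1,1}:\ \sigma(r\psi)=r\psi\},\qquad r=\omega(q)/\omega(p). \label{P}
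\end{equation}
On $\cP$ the form equals $\|r\psi\|^2$ and is strictly positive. The completion of $\cP$ carries the representation $\cK_2$ of (\ref{class}).

\emph{5. Proof of (b).} Let $W$ correspond to any admissible space. We establish three restrictions on it.

First, no vector of $W_n$, $n\ge1$, has a component in $\cG^{0,n}$. Otherwise a suitable product $b(h_1)\cdots b(h_n)$ would turn it into a nonzero multiple of $\Omega$. This contradicts (\ref{null}).

Second, it follows that $W_2\subset\cG^{2,0}\oplus\cG^{1,1}$, and the norm of a vector of $W_2$ is that of its component in $\cG^{1,1}$. The closure of the set of these components is invariant and nonnegative. By step 4,
\begin{equation}
W_2\subset\cG^{2,0}\oplus\cP .
\end{equation}

Third, no vector of $W_n$, $n\ge3$, has a component in $\cG^{1,n-1}$. Otherwise a suitable product of $n-2$ operators $b$ would give a vector of $W_2$ with a nonzero component in $\cP$. Its norm would be positive, again contradicting (\ref{null}).

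Now consider
\begin{equation}
W^*=\bigoplus_{j\ge0}\cG^{j,0}\ \oplus\ \cP\ \oplus\ \bigoplus_{j\ge2}\cG^{j,1},
\end{equation}
which is invariant under $b$, $b^\dagger$ and $U_\cG$. For $n\le2$ the restrictions give $W_n\subset W^*_n$, and $W_n^*$ is nonnegative. For $n\ge3$, the space $W^*_n=\cG^{n,0}\oplus\cG^{n-1,1}$ pairs only with $\cG^{0,n}\oplus\cG^{1,n-1}$. Neither $W_n$ nor $W_n^*$ has components there. Hence $W+W^*$ is nonnegative, and its closure at each $n$ defines an admissible space.

If $V$ is maximal, it follows that $W\supset W^*$. The restrictions then force $W_n=W_n^*$ for $n\le3$, which gives $\cK_0,\dots,\cK_3$ in (\ref{class}). In particular $V$ contains the GB space. In each term of (\ref{pair}) one photon has polarization $u$. The part containing a $v$-photon therefore lies in $\cG^{1,1}$, and it is proportional to $h(p,q)\,\omega(p)/\omega(q)$. By (\ref{P}), $V$ contains (\ref{pair}).

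For $n\ge4$, write the form on $\widetilde W_n$ as $(\psi,G\phi)$, where $G\ge0$ is the compression of $\sigma$ to $\widetilde W_n$. The operator $G$ commutes with $U_s$. The map $\psi\mapsto G^{1/2}\psi$ thus identifies $\cK_n$ with a subrepresentation of $U_s$, which has the form (\ref{R}). This proves (b).

\emph{6. Proof of (c).} We assign a Lorentz-invariant rank $g$ to finite sets of photon momenta. The empty set has the lowest rank, and all one-element sets have the next rank. Both lie below all integers. For a set $p$ of $j\ge2$ momenta with invariant mass $m(p)$, measured in a fixed unit, put
\begin{equation}
g(p)=j+\lfloor\ln m(p)\rfloor .
\end{equation}
This is defined almost everywhere. Adding a photon never lowers the mass, so it strictly raises the rank.

Let $Z_+$, $Z_0$, $Z_-$ be the sets of configurations $(p;q)$ with $g(p)>g(q)$, $g(p)=g(q)$, $g(p)<g(q)$, respectively. Let $L_+,L_0,L_-\subset\cG$ be the spaces of functions supported on them. The operator $\sigma$ exchanges $L_+$ with $L_-$ and preserves $L_0$. Since $b^\dagger$ enlarges $p$ and $b$ shrinks $q$, both map $L_+\oplus L_0$ into $L_+$. Hence, for any closed invariant nonnegative subspaces $M_n\subset L_0\cap\cG_n$, the space
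\begin{equation}
W=L_+\oplus\bigoplus_nM_n \label{W}
\end{equation}
defines an admissible $V$. Its $\cK_n$ is the completion of $M_n$ modulo null vectors.

For $n\le3$, the space $L_0$ consists of $\mathbb C\Omega$ and $\cG^{1,1}$. We take $M_0=\mathbb C\Omega$, $M_2=\cP$, and $M_1=M_3=0$.

Let $n\ge4$ and $m>0$, and write $n=j+l$ with $j,l\ge2$. There is an open set of masses with
\[
m(p)+m(q)<m,\qquad \lfloor\ln m(p)\rfloor-\lfloor\ln m(q)\rfloor=l-j .
\]
So $Z_0$ has positive measure among the $n$-photon configurations with $P=(m,{\bf 0})$. In almost every such configuration the photon energies are distinct and the momenta are not all collinear. The compact group $SO(3)\times\{1,\sigma\}$ therefore acts freely almost everywhere. Its orbit space has no atoms, because the energies are continuously distributed. The functions on these configurations thus carry an infinite multiple of the regular representation. It follows that both eigenspaces $D_n^\pm$ of $\sigma$ in $L_0\cap\cG_n$ carry, under $U_s$, the representation $\cR(\infty)$ in which every multiplicity is infinite.

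Since $\cR(\infty)\simeq\cR(\nu^{(n)})\oplus\cR(\infty)$, we can split $D_n^+=S_n\oplus S_n'$ with $S_n\simeq\cR(\nu^{(n)})$, and choose a unitary intertwiner $\Theta_n$ from $S_n'$ onto $D_n^-$. Define $M_n$, through step 3, by
\begin{equation}
\widetilde M_n=S_n\oplus\{x+\Theta_nx:\ x\in S_n'\}. \label{M}
\end{equation}
The second summand is null and orthogonal to the first. Hence $\cK_n\simeq\cR(\nu^{(n)})$, as required.

It remains to prove that no vector can be added. With respect to the form, the complement of $\widetilde M_n$ in $L_0\cap\cG_n$ is the null summand in (\ref{M}). The complement of $\cP$ in $\cG^{1,1}$ is the negative odd-spin space. The complement of (\ref{W}) is the sum of these complements and $L_+$, so it is nonpositive. Therefore $E=V_0\oplus\dots\oplus V_n$ is closed and nonnegative, and has a nonpositive complement in $\cF_0\oplus\dots\oplus\cF_n$.

Such a subspace is maximal nonnegative [11], for the following reason. Let $\Pi_\pm=(1\pm\sigma)/2$, with $\sigma$ acting trivially on $\cF_T$. On $E$ we have $\|x\|^2\le2\|\Pi_+x\|^2$, so $\Pi_+E$ is closed. A vector $z=\Pi_+z$ with $(z,\Pi_+E)=0$ lies in the complement of $E$ and has $\ip zz=\|z\|^2$, so $z=0$. Thus $\Pi_+E$ is the whole range of $\Pi_+$. Any vector of a nonnegative extension of $E$ then differs from a vector of $E$ by an element of the range of $\Pi_-$, and this element must vanish. Since $n$ is arbitrary, (c) follows and the theorem is proved.\\

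Do the additional photons survive an interaction with charges, and can charges detect them? Consider finitely many nonrelativistic particles with the Fock--Podolsky Hamiltonian
\begin{equation}
H=\sum_i\left[\frac{({\bf p}_i-e_i{\bf A}({\bf x}_i))^2}{2m_i}+e_i\varphi({\bf x}_i)\right]+d\Gamma(\omega).
\end{equation}
The potentials are smeared with a real radial form factor $\hat\varrho({\bf k})$, smooth and compactly supported away from ${\bf k}=0$. Put $\hat\rho=\hat\varrho\sum_ie_ie^{-i{\bf k}\cdot{\bf x}_i}$, so that the terms with $\varphi$ add up to $-\Phi(\hat\rho e_0)$.

We apply the standard transformation $D=\exp i\Phi(i\hat\rho e_L/\omega)$ (see, e.g., [12]). It removes the longitudinal part of ${\bf A}$ from the kinetic energy. It also adds to $d\Gamma(\omega)$ the term $-\Phi(\hat\rho e_L)$ and the Coulomb energy $\int|\hat\rho|^2\omega^{-1}d\mu$. Hence
\begin{equation}
D^{-1}HD=H_C+H_\cG+I,\qquad I=-\sqrt2\,\big[\,b(\hat\rho)+b^\dagger(\hat\rho)\,\big]. \label{dress}
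\end{equation}
Here $H_\cG$ is the free energy operator of the $u$- and $v$-photons. The Coulomb-gauge Hamiltonian $H_C$ acts in the space $\cH_C$ of particles and transverse photons, and is self-adjoint for all values of the charges [13]. In this representation $\partial_\mu A^\mu$ keeps its free expression through $b$ and $b^\dagger$.

Given any admissible space, take as states the sums $\sum_n\psi_n$ with $\psi_n\in\cH_C\otimes W_n$ and $\sum_nR^n\|\psi_n\|<\infty$ for all $R$. We have $\|I\psi_n\|\le C\sqrt{n+1}\,\|\psi_n\|$. The term of order $m$ in the Dyson series in $I$, applied to $\psi_n$, therefore has at most $n+m$ photons in $\cG$, and its auxiliary norm is at most
\[
\frac{(C|t|)^m}{m!}\sqrt{\frac{(n+m)!}{n!}}\;\|\psi_n\|\le 2^{n/2}\,\frac{(\sqrt2\,C|t|)^m}{\sqrt{m!}}\;\|\psi_n\| .
\]
So the series converges for all times and all charges, and defines the evolution on these states. By (\ref{null}), every term with $m\ge1$ is a null vector of the state space. On the physical space $\cH_C\otimes\cK$ the evolution is exactly
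\begin{equation}
e^{-itH_C}\otimes e^{-itH_\cK}, \label{evol}
\end{equation}
where $H_\cK$ generates the time translations in $U_\cK$. The additional photons persist, but they are never emitted, absorbed or scattered.

Finally, consider an interferometer whose arms carry prescribed currents. Let their difference $\delta j$ be smooth, conserved and compactly supported. Let $A_J$ be the retarded potential of the conserved current $J$ of the apparatus. Up to a phase independent of $J$ and of the state, the interference term is the average of $\exp[-i\int\delta j\cdot(A+A_J)\,d^4x]$ [14]. Since $k\cdot\widehat{\delta j}=0$, the theorem reduces this average to
\begin{equation}
\exp\Big(-i\int\delta j\cdot A_J\,d^4x\Big)\,\big\langle e^{i\Phi(\widehat{\delta j}_T)}\otimes1\big\rangle . \label{AB}
\end{equation}
For the electric effect, let $J$ be the Maxwell source of the potential $(f(t)\chi({\bf x}),{\bf 0})$, with $f$ and $\chi$ smooth and compactly supported. Whenever $f\neq0$, let $\chi=1$ near one arm and $\chi=0$ near the other. The applied field then vanishes on both arms. The potential $A_J$ has the same field strengths and so differs from this one by a gradient. The first factor in (\ref{AB}) is therefore $\exp(-ie\int f\,dt)$ for a particle of charge $e$. Neither this phase nor the visibility depends on the state in $\cK$.

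We conclude that the proposal of [5] has a consistent realization, and that its extent is fixed by (\ref{class}). The Lorenz condition for averages is a consequence of positivity. Longitudinal and scalar photons can form states of positive norm and energy, and every maximal admissible space contains such states. They occur in pairs or in groups of four or more, never singly or in threes. However, they take no part in the electric AB effect, which is the same in the GB space. The interaction has been treated for cut-off nonrelativistic QED and for prescribed currents. We make no assertion about a coupling of these photons to gravity, or about their presence in nature.

\section*{Acknowledgment}
The problem comes from [5], and the observation that the GB space can be enlarged by null vectors is due to [9]. A related selection of positive pair states with continuous mass has been proposed for complex-mass ghosts by Holdom [15]. The transformation (\ref{dress}) and the value of the AB phase are standard; they are used here to extend the usual predictions to all admissible spaces.

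\end{document}
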